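\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MT}{Theorem \ref{t:main}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\newcommand{\pim}{\operatorname{Im}^{*}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\title[Generic measures on generic compact sets]{Generic measures on generic compact sets are Hausdorff and packing measures}
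\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Balka and M\'ath\'e showed that the generic compact subset $K$ of a Polish space, if infinite, has a gauge function $h$ with $0<\cH^h(K)<\infty$ and $\cH^h(K\cap f(K))=0$ for all weak contractions $f$. We prove that the generic probability measure on the perfect part of $K$ is the restriction of such a Hausdorff measure, with $h$ concave, and also of a packing measure. We replace weak contractions by maps of finitely many variables with any prescribed modulus of continuity, and measure zero by dimension zero relative to $h$. This answers a question of Ma\'slanka and Strobin. We also find exact gauge functions for generic continua, graphs and continuous images in $\R^d$, and determine precisely which moduli of continuity can be allowed for these sets.
\end{abstract}

\maketitle

\section{Introduction}

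A set may be null or non-$\sigma$-finite in its own Hausdorff dimension. One then looks for an \emph{exact} gauge function, one for which the generalized Hausdorff measure $\cH^h$ of the set is positive and finite. The same can be asked about the generalized packing measures $\cP^g$.

By an example of R.~O.~Davies \cite{D}, some Cantor sets have no exact gauge function. C.~Cabrelli, U.~B.~Darji and U.~M.~Molter \cite{CDM} asked whether the generic compact subset of the line, in the sense of Baire category, has one. In another direction, M.~Elekes \cite{E} showed that contractive images of the generic compact set $K\subseteq\R$ are nowhere dense in $K$. Building on \cite{B}, R.~Balka and A.~M\'ath\'e \cite{BM} answered the question and strengthened the result of Elekes. (One step concerning isolated points was corrected by \L.~Ma\'slanka \cite{M}.)

\begin{theorem}[Balka, M\'ath\'e]\label{t:BM}
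The generic compact subset $K$ of a Polish space $X$, unless it is finite, admits a continuous gauge function $h$ with $0<\cH^h(K)<\infty$ and $\cH^h(K\cap f(K))=0$ for all weak contractions $f\colon K\to X$.
\end{theorem}

We improve both halves of this theorem. Let $(X,\rho)$ be a Polish space, give $X^m$ the maximum metric, and let $\omega$ be a concave gauge function. We call $f\colon D\to X$, where $D\subseteq X^m$, an \emph{$\omega$-map} if for each $x\in D$
$$\rho(f(x),f(y))=O\big(\omega(\rho(x,y))\big)\quad\text{as } y\to x,$$
with a constant that may depend on $x$. The identity and the coordinate projections are $\omega$-maps, so trivial values have to be discarded. The \emph{proper image} of $f$ is
$$\pim f=\big\{f(x): x=(x_1,\dots,x_m)\in D,\ f(x)\notin\{x_1,\dots,x_m\}\big\}.$$
We write $K'$ for the set of limit points of $K$, and $\cM(K)$ for the space of Borel probability measures on $K$ with the weak topology.

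\begin{MT}[Main Theorem]
Let $X$ be a Polish space and $\omega$ a concave gauge function. For the generic compact set $K\subseteq X$, either $K$ is finite, or for the generic $\mu\in\cM(K')$ there are a concave gauge function $h$ and a continuous gauge function $g$ such that, for all $m\geq1$ and $D\subseteq K^m$,
\begin{enumerate}[(i)]
\item $\cH^h|_K=\cP^g|_K=\mu$,
\item $\cH^{\omega\circ h}(K\cap\pim f)=0$ for every $\omega$-map $f\colon D\to X$,
\item $\cH^{\omega\circ h}(K\cap f(D))=0$ for every weak contraction $f\colon D\to X$.
\end{enumerate}
\end{MT}

Theorem~\ref{t:BM} follows by taking $\omega(r)=r$ and $m=1$. If $\omega(r)=1/\log(1/r)$ near $0$, then (ii) applies to all Lipschitz and H\"older maps at once, and the conclusion is stronger too. In the metric $h\circ\rho$ the set $K$ has one-dimensional Hausdorff measure $1$, while the sets in (ii) and (iii) have Hausdorff dimension $0$.

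Maps of several variables occur in generalized iterated function systems (GIFS). An attractor $K$ of a \emph{weak GIFS} is a finite union of sets $f_i(K^m)$, where the $f_i$ are weak contractions. Ma\'slanka and F.~Strobin constructed a particular Cantor set with a probability measure vanishing on all such images \cite[Thm.~7.6]{MS1}. In \cite[Section~7]{MS2} they proved that in a Hilbert space the attractors of GIFSs with Lipschitz constants less than $1$ form a meager set, and they asked whether the attractors of weak GIFSs do. Parts (i) and (iii) give the answer.

\begin{corollary}
The generic compact subset $K$ of a perfect Polish space $X$ cannot be covered by countably many images of weak contractions $f_i\colon K^{m_i}\to X$. In particular, the attractors of weak GIFSs form a meager set.
\end{corollary}

The Main Theorem has little room for extension. It fails for infinitely many variables with the supremum metric, by \cite{M}. It fails if $\omega$ is chosen after $K$, in either of the two roles of $\omega$, see Remark~\ref{r:omega}. One might also hope for $g=h$, or for the conclusion to hold for \emph{every} exact gauge function. We disprove both statements.

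\begin{theorem}\label{t:sharp}
The generic compact subset $K$ of a perfect Polish space has the following properties.
\begin{enumerate}[(i)]
\item If $h$ is a gauge function with $\cP^h(K)<\infty$, then $\cH^h(K)=0$.
\item For every $\eps\in(0,1)$ there are a concave gauge function $h$ and an $\eps$-Lipschitz map $f\colon K\to K$ with $\cH^h(K)=1$ and $\cH^h(f(K))>1-\eps$.
\end{enumerate}
\end{theorem}

Our method also applies to generic sets of positive topological dimension. The graph of the generic continuous function on $[0,1]$ has Hausdorff dimension $1$ by Mauldin and Williams \cite{MW}, and packing dimension $2$ by Humke and Petruska \cite{HP}. Balka, Farkas, Fraser and Hyde \cite{BFFH} considered the generic continuous image in $\R^d$ of an uncountable compact metric space of topological dimension $n<d$. It has Hausdorff dimension $n$ but infinite $\cH^n$ measure, and packing dimension $d$ but zero $\cP^d$ measure. We show that these sets nevertheless have exact gauge functions. Here the modulus $\omega$ is no longer arbitrary, and we find the precise condition.

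\begin{theorem}\label{t:euc}
Let $0\leq n<d$ and $m\geq1$ be integers, and let $\omega$ be a concave gauge function. Let $K\subseteq\R^d$ be one of the following:
\begin{enumerate}[(a)]
\item the image of the generic $\varphi\in C(S,\R^d)$, where $S$ is a perfect compact metric space of topological dimension $n$;
\item the graph of the generic $\varphi\in C([0,1]^n,\R^{d-n})$, where $n\geq1$;
\item the generic continuum in $\R^d$, where $n=1$.
\end{enumerate}
Then for the generic $\mu\in\cM(K)$ there are continuous gauge functions $h,g$ with $\cH^h|_K=\cP^g|_K=\mu$. If
\begin{equation}\label{e:thr}
\liminf_{r\to0+}\frac{\omega(r)}{r^{mn/d}}=0,
\end{equation}
then the generic $\mu\in\cM(K)$ satisfies $\mu(\pim f)=0$ for all $D\subseteq K^m$ and all $\omega$-maps $f\colon D\to\R^d$. If \eqref{e:thr} fails, then $\pim f=K$ for one such map $f$.
\end{theorem}

Section~\ref{s:prelim} fixes the notation. In Section~\ref{s:bal} we define balanced pairs $(K,\mu)$ and construct their gauge functions. Two ideas there come from the balanced sets of \cite{B,BM}: splitting $K$ into well separated pieces of equal mass, and letting one portion split at a much larger scale than the rest. The new step is to run the category argument on sets and measures together, with open conditions that each involve only one stage of the splitting. The Main Theorem is proved in Section~\ref{s:main}, Theorem~\ref{t:sharp} in Section~\ref{s:sharp}, and Theorem~\ref{t:euc} in Section~\ref{s:euc}.

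\section{Preliminaries}\label{s:prelim}

Throughout, $(X,\rho)$ is a \emph{Polish} space, that is, a complete separable metric space. Closed and open balls are denoted by $B(x,r)$ and $U(x,r)$, and the corresponding neighborhoods of a set by $B(E,r)$ and $U(E,r)$. A property holds for the \emph{generic} point of a space if it holds outside a meager set. A \emph{weak contraction} is a map that strictly decreases every non-zero distance.

A \emph{gauge function} is a non-decreasing right-continuous $h\colon[0,\infty)\to[0,\infty)$ vanishing exactly at $0$. A concave gauge function $\omega$ is continuous, and $\omega(r)\geq\omega(1)r$ on $[0,1]$. Hence Lipschitz maps are $\omega$-maps, and $\cH^{\omega\circ h}$-null sets are $\cH^h$-null. Every gauge function is bounded on $[0,1]$ by a concave one, so the concavity of $\omega$ in the Main Theorem is no restriction.

Let $\cH^h_\delta(E)$ be the infimum of $\sum_i h(\diam E_i)$ over countable covers of $E$ by sets of diameter at most $\delta$. Let $\cP^h_\delta(E)$ be the supremum of $\sum_i h(2r_i)$ over countable disjoint families of balls $B(x_i,r_i)$ with $x_i\in E$ and $0<r_i\leq\delta$. Put
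$$\cH^h=\lim_{\delta\to0+}\cH^h_\delta,\quad \cP^h_0=\lim_{\delta\to0+}\cP^h_\delta,\quad
\cP^h(E)=\inf\Big\{\sum_{i=1}^\infty\cP^h_0(E_i):E\subseteq\bigcup_{i=1}^\infty E_i\Big\}.$$
Both $\cH^h$ and $\cP^h$ are measures on the Borel sets and vanish on countable sets. For a non-Borel set $E$ and a Borel measure $\mu$, we mean by $\mu(E)$ the outer measure.

Let $\cK(X)$ be the space of non-empty compact subsets of $X$ with the Hausdorff metric. The spaces $\cK(X)$ and $\cM(X)$ are Polish, see \cite{K}. We regard $\cM(K)$ as a subspace of $\cM(X)$ and set
$$\cZ=\{(K,\mu)\in\cK(X)\times\cM(X):\mu(K)=1\}.$$

Let $\cR$ be the countable family of pairs $(A,B)=(X\setminus U(z,2r),B(z,r))$, where $z$ runs over a countable dense set and $r$ over the positive rationals. Then $A$ and $B$ are closed and $\dist(A,B)>0$. For every neighborhood $G$ of a point $y$ there is $(A,B)\in\cR$ such that $y$ is interior to $B$ and $X\setminus A\subseteq G$.

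\section{Balanced pairs and their gauge functions}\label{s:bal}

\begin{definition}
Let $(K,\mu)\in\cZ$ and let $k\geq2$ be an integer. A partition of $K$ into $N>k$ non-empty compact pieces is \emph{$k$-separated} if for some $0<s<1/k$ any two pieces are at distance greater than $s$, and each piece has diameter less than $s/(kN)$. It is \emph{$k$-even} if, in addition, $|N\mu(P)-1|<1/k$ for each piece $P$.
\end{definition}

\begin{definition}\label{d:bal}
Fix a concave gauge function $\omega$. For $(A,B)\in\cR$ and $k\geq2$ let $\cO(A,B,k)$ be the set of $(K,\mu)\in\cZ$ for which there are a $k$-even partition with $N$ pieces, an integer $M\geq1$ and $0<\delta<1/k$ such that
\begin{enumerate}[(1)]
\item $K\cap A$ is covered by $M$ open sets of diameter at most $\delta$,
\item any two pieces meeting $B$ are at distance greater than $k\omega(\delta)$,
\item $M^k\omega(2/N)<1/k$.
\end{enumerate}
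A pair is \emph{$\omega$-balanced} if it belongs to every $\cO(A,B,k)$.
\end{definition}

\begin{remark}\label{r:cantor}
If $(K,\mu)$ is $\omega$-balanced, then $K$ is totally disconnected, and $\mu$ is non-atomic with support $K$. In particular $K$ is a Cantor set.
\end{remark}

We begin with two forms of the mass distribution principle.

\begin{lemma}\label{l:H}
Let $(K,\mu)\in\cZ$, and let $h$ be continuous and non-decreasing with $h(0)=0$. If $\mu(E)\leq h(\diam E)$ for all non-empty compact $E\subseteq K$, then $h$ is a gauge function. If also $\cH^h(K)\leq1$, then $\cH^h|_K=\mu$.
\end{lemma}

\begin{proof}
For $r>0$ finitely many compact sets of diameter at most $r$ cover $K$, so $h(r)>0$. Summing the hypothesis over covers gives $\cH^h|_K\geq\mu$. Comparing total masses gives equality.
\end{proof}

\begin{lemma}\label{l:P}
Let $(K,\mu)\in\cZ$ with $\mu$ non-atomic. Suppose that $r_k\to0$ and $\mu(U(x,r_k))>a_k>0$ for all $x\in K$ and all $k$. Then there is a continuous gauge function $g$ with $g(2r_k)\geq a_k$ for all $k$ and $\cP^g(K)\leq1$. If also $\cP_0^g(E)\geq\mu(E)$ for all $E\subseteq K$, then $\cP^g|_K=\mu$.
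\end{lemma}

\begin{proof}
The open sets $\{x:\mu(U(x,r))>a_k\}$, $r<r_k$, increase with $r$ and cover $K$. So one of them, say for $r=r_k'$, contains $K$. Let $g_k$ be $0$ on $[0,2r_k']$, equal to $a_k$ on $[2r_k,\infty)$, and linear in between. As $\mu$ is non-atomic, $a_k\to0$, so $g=\sup_k g_k$ is a continuous gauge function. We have $g(2r)\leq\mu(B(x,r))$ for all $x\in K$ and $r>0$, hence $\cP^g(K)\leq\cP^g_0(K)\leq1$. The last hypothesis gives $\cP^g|_K\geq\mu$, and therefore equality.
\end{proof}

\begin{lemma}\label{l:gauge}
Let $(K,\mu)\in\cZ$.
\begin{enumerate}[(i)]
\item Suppose that for arbitrarily large $k$ there is a $k$-separated partition whose $N$ pieces satisfy $N\mu(P)\leq1+1/k$. Then $\cH^h|_K=\mu$ for a concave gauge function $h$, and $h(\diam P)\leq2/N$ for each piece of each such partition.
\item If there are $k$-even partitions for all $k$, then $\cP^g|_K=\mu$ for a continuous gauge function $g$.
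\end{enumerate}
\end{lemma}

\begin{proof}
(i) To each such partition, with its parameters $k,N,s$, assign the function
$$u(r)=\frac{1+1/k}{N}+\frac rs.$$
A compact set $E\subseteq K$ of diameter at most $s$ meets at most one piece, and $u(r)>1$ for $r>s$. Thus $\mu(E)\leq u(\diam E)$ in all cases. Let $h$ be the infimum of all these functions. It is concave, non-decreasing and upper semicontinuous. Since $N>k$, we have $h(0)=0$, so $h$ is continuous. Each piece satisfies $h(\diam P)\leq(1+2/k)/N\leq2/N$, whence $\cH^h_{1/k}(K)\leq1+2/k$. Now Lemma~\ref{l:H} applies.

(ii) For each $k$ fix a $k$-even partition, and put $r_k=s/2$ and $a_k=(1-1/k)/N$. For $x\in K$ the ball $U(x,r_k)$ contains the piece of $x$, so Lemma~\ref{l:P} provides $g$. Given $E\subseteq K$, pick a point of $E$ in each piece that meets $E$. There are at least $N\mu(E)/(1+1/k)$ such points, and the closed balls of radius $r_k$ around them are disjoint. Hence $\cP^g_{1/k}(E)\geq\frac{k-1}{k+1}\mu(E)$ for all $k$, so $\cP^g_0(E)\geq\mu(E)$.
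\end{proof}

\section{The Main Theorem}\label{s:main}

\begin{theorem}[Main Theorem]\label{t:main}
Let $X$ be a Polish space and $\omega$ a concave gauge function. For the generic compact set $K\subseteq X$, either $K$ is finite, or for the generic $\mu\in\cM(K')$ there are a concave gauge function $h$ and a continuous gauge function $g$ such that, for all $m\geq1$ and $D\subseteq K^m$,
\begin{enumerate}[(i)]
\item $\cH^h|_K=\cP^g|_K=\mu$,
\item $\cH^{\omega\circ h}(K\cap\pim f)=0$ for every $\omega$-map $f\colon D\to X$,
\item $\cH^{\omega\circ h}(K\cap f(D))=0$ for every weak contraction $f\colon D\to X$.
\end{enumerate}
\end{theorem}

The category part of the proof is the following statement.

\begin{theorem}\label{t:bal}
Let $X$ be a Polish space and $\omega$ a concave gauge function. For the generic compact set $K\subseteq X$, either $K$ is finite, or $K\setminus K'$ is finite and $(K',\mu)$ is $\omega$-balanced for the generic $\mu\in\cM(K')$.
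\end{theorem}

We need a variant of the Kuratowski--Ulam theorem, which will be used again in Section~\ref{s:euc}.

\begin{definition}\label{d:att}
Let $T$ be a metric space and let $t\mapsto K_t$ be a continuous map from $T$ to $\cK(X)$. An open set $\cO\subseteq\cZ$ is \emph{attainable} if the following holds. Whenever $V\subseteq T$ and $W\subseteq\cM(X)$ are non-empty open sets with $\cM(K_t)\cap W\neq\emptyset$ for all $t\in V$, there is $(L,\mu)\in\cO$ with $\mu\in W$ and $L\in\cl\{K_t:t\in V\}$.
\end{definition}

\begin{lemma}\label{l:KU}
Given countably many attainable sets, for the generic $t\in T$ and the generic $\mu\in\cM(K_t)$ the pair $(K_t,\mu)$ belongs to all of them.
\end{lemma}

\begin{proof}
If $L_i\to L$ in $\cK(X)$, then there are Borel maps $L\to L_i$ converging uniformly to the identity. They carry any $\mu\in\cM(L)$ to measures $\mu_i\in\cM(L_i)$ with $\mu_i\to\mu$. So the projection $\cZ\to\cK(X)$ is an open map.

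Let $\cO$ be one of the given sets and let $W$ belong to a countable base of $\cM(X)$. By the previous paragraph, the sets
$$\mathcal V_W=\{L:\cM(L)\cap W\neq\emptyset\},\qquad \mathcal V_{W,\cO}=\{L:(L,\mu)\in\cO\text{ for some }\mu\in W\}$$
are open in $\cK(X)$. Let $T_W$ and $T_{W,\cO}$ be their preimages in $T$. If $V\subseteq T_W$ is non-empty and open, then $\mathcal V_{W,\cO}$ meets the closure of $\{K_t:t\in V\}$, and hence this set itself. Thus $T_W\setminus T_{W,\cO}$ is nowhere dense. For $t$ outside these countably many sets, each $\{\mu:(K_t,\mu)\in\cO\}$ is open and dense in $\cM(K_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bal}]
Let $I$ be the set of isolated points of $X$ and let $Y=X\setminus\cl I$. Then $Y$ is open and has no isolated points, and $I\cup Y$ is open and dense. So the generic compact set lies in $I\cup Y$, and then it meets $I$ in a finite set. Let $T$ be the open family of compact sets $t\subseteq I\cup Y$ that meet $Y$, and put $K_t=t\cap Y$. The set $t\cap I$ is locally constant on $T$, and $t\mapsto K_t$ is continuous. It suffices to show that each $\cO(A,B,k)$ is open and attainable. Indeed, Lemma~\ref{l:KU} then applies, and for the generic $t$ the set of limit points of $t$ is $K_t$ by Remark~\ref{r:cantor}.

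Let $(K,\mu)\in\cO(A,B,k)$. Every $L$ close to $K$ is partitioned by the sets $L\cap U(P,s/3)$, where $P$ runs over the pieces of $K$. As $(L,\nu)\to(K,\mu)$, these sets converge to $P$. Their $\nu$-measures converge to $\mu(P)$, because the boundary of $U(P,s/3)$ misses $K$. The inequalities imposed on the pieces are strict, and missing $B$ is an open condition on a piece. Condition (1) says that $K$ lies in a certain open set. So $\cO(A,B,k)$ is open.

Let $V,W$ be as in Definition~\ref{d:att}, and take $t\in V$ and $\nu\in\cM(K_t)\cap W$. Approximate $(K_t,\nu)$ by a finite subset of $Y$ whose points $x$ carry positive rational weights $p_x/q$, and replace each $x$ by $p_x$ nearby points. This gives a finite $F\subseteq Y$ such that $F\cup(t\cap I)\in V$ and the uniform measure on $F$ is in $W$.

Put $M=\#F$, and choose $l$ so large that $N=lM$ exceeds $k$ and satisfies (3). Replace each $x\in F\setminus A$ by $l$ nearby points of $Y\setminus A$, all distinct. Choose $0<\delta<1/k$ such that these points are more than $k\omega(\delta)$ apart. Then replace each $x\in F\cap A$ by $l$ new nearby points of $(Y\setminus B)\cap U(x,\delta/2)$. Let $L$ be the resulting set of $N$ points and $\mu$ its uniform measure. The partition into singletons shows that $(L,\mu)\in\cO(A,B,k)$. If the new points are close enough to the old ones, then $L\cup(t\cap I)\in V$ and $\mu\in W$.
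\end{proof}

The next two lemmas hold for every $K\in\cK(X)$ and $D\subseteq K^m$.

\begin{lemma}\label{l:dec}
If $f\colon D\to X$ is an $\omega$-map, then $K\cap\pim f$ is covered by countably many compact sets $E\subseteq K$ with the following property. There is $(A,B)\in\cR$ such that $E\subseteq B$ and, for all large $k$, if $K\cap A$ is covered by $M$ sets of diameter at most $\delta<1/k$, then $E$ is a union of at most $M^m$ compact sets of diameter at most $k\omega(\delta)$.
\end{lemma}

\begin{proof}
Let $D_j$ be the set of $x\in D$ such that $\rho(f(x),f(y))\leq j\omega(\rho(x,y))$ for all $y\in D$ with $\rho(x,y)<1/j$. Then $D=\bigcup_jD_j$. If $f(x)\notin\{x_1,\dots,x_m\}$, then $f(x)\in B$ and $x\in A^m$ for some $(A,B)\in\cR$. So the sets $E=K\cap B\cap\cl f(D_j\cap A^m)$ cover $K\cap\pim f$. They have the required property for $k\geq j$, since $(K\cap A)^m$ is covered by $M^m$ sets of diameter at most $\delta$.
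\end{proof}

\begin{lemma}\label{l:weak}
If $f\colon D\to X$ is a weak contraction, then $f(D)$ is the union of at most one point and finitely many proper images of $1$-Lipschitz maps defined on subsets of $K^m$.
\end{lemma}

\begin{proof}
For $J\subseteq\{1,\dots,m\}$ let $D^J$ be the set of $x\in D$ with $\{i:x_i=f(x)\}=J$. For distinct $x,y\in D^J$ and $i\in J$ we have
$$\rho(x_i,y_i)=\rho(f(x),f(y))<\rho(x,y).$$
So the maximum defining $\rho(x,y)$ is attained outside $J$. If $J=\{1,\dots,m\}$, this means that $D^J$ has at most one point. Otherwise fix $j\notin J$, and let $p\colon D^J\to K^m$ overwrite the coordinates in $J$ by $x_j$. Then $p$ preserves distances, so $f\circ p^{-1}$ is $1$-Lipschitz. Its proper image is $f(D^J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem~\ref{t:bal} we may assume that $c=\#(K\setminus K')$ is finite and that $(K',\mu)$ is $\omega$-balanced. Lemma~\ref{l:gauge} provides $h$ and $g$ satisfying (i), as finite sets are null.

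For (ii), let $E$ and $(A,B)$ be as in Lemma~\ref{l:dec}. Let $k\geq m$ be large, and take the data witnessing $(K',\mu)\in\cO(A,B,k)$. By (1), $K\cap A$ is covered by $M+c$ sets of diameter at most $\delta$. So $E\subseteq B$ is a union of at most $(M+c)^m$ sets of diameter at most $k\omega(\delta)$, and by (2) each of these meets at most one piece. Each piece satisfies $h(\diam P)\leq2/N$, so (3) yields
$$\cH^{\omega\circ h}_{1/k}(E\cap K')\leq(M+c)^m\omega(2/N)\leq(1+c)^mM^k\omega(2/N)<\frac{(1+c)^m}{k}.$$
Letting $k\to\infty$ we get $\cH^{\omega\circ h}(E)=0$, which proves (ii). Part (iii) follows from (ii) and Lemma~\ref{l:weak}.
\end{proof}

\section{The sharpness of the Main Theorem}\label{s:sharp}

In this section $X$ is perfect. By Theorem~\ref{t:bal} and its proof, the generic $K$ is a Cantor set carrying a measure $\mu$ such that $(K,\mu)$ is $\omega$-balanced for $\omega(r)=r$.

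\begin{proof}[Proof of Theorem \ref{t:sharp}(i)]
Take such a pair and suppose $\cP^h(K)<\infty$. By Baire's theorem, some $E\subseteq K$ with $\cP^h_0(E)<\infty$ is dense in a non-empty relatively open set $G\subseteq K$. Let $(A,B)\in\cR$ satisfy $K\cap B\subseteq G$ and $\mu(B)>0$, and take the data witnessing $(K,\mu)\in\cO(A,B,k)$.

At least $N\mu(B)/2$ pieces meet $B$. They are relatively open and meet $G$, so each contains a point of $E$. By (2), the closed balls of radius $\delta/2$ around these points are disjoint. For large $k$ we get $h(\delta)N\mu(B)/2\leq\cP^h_0(E)+1$. Now (1) and (3) give
$$\cH^h_{1/k}(K\cap A)\leq Mh(\delta)\leq\frac{\cP^h_0(E)+1}{k\mu(B)}.$$
Thus $\cH^h(K\cap A)=0$. Since $G$ has more than one point, two such sets $A$ cover $X$.
\end{proof}

\begin{lemma}\label{l:order}
The generic $K\in\cK(X)$ has the following property. For all $k\geq2$ and all disjoint non-empty relatively clopen sets $C_1,\dots,C_p\subseteq K$ there is a $k$-separated partition of $K$ whose $N$ pieces include distinct pieces $P_{ij}\subseteq C_i$ $(1\leq i\leq p,\ 1\leq j\leq l)$ such that $N\leq(1+1/k)pl$ and
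$$\diam\bigcup_{j'=1}^lP_{i'j'}<\frac1k\dist(P_{ij},K\setminus P_{ij})\quad\text{whenever }i<i'.$$
\end{lemma}

\begin{proof}
Fix $k$ and disjoint members $U_1,\dots,U_p$ of a countable base of $X$. The sets $K$ having such a partition with $P_{ij}\subseteq U_i$ form an open family. It suffices to show that this family is dense among the compact sets meeting every $U_i$.

Let $F_0$ be a finite set with at least two points that contains some $c_i\in U_i$ for each $i$. Let $l=k\,\#F_0$ and $0<\eta<1/(4k)$. Writing $s_i$ for the least distance between points of $F_i$, we define $F_i=F_{i-1}\cup G_i$ recursively, where $G_i$ consists of $l$ new points of $U_i\cap B(c_i,\eta s_{i-1})$. For $i'>i$ we have $G_{i'}\subseteq B(c_{i'},\eta s_i)$. Hence $\diam G_{i'}<s_i/(2k)$, and each point of $G_i$ is at distance at least $s_i/2$ from the rest of $F_p$. So the partition of $F_p$ into singletons is as required, and $F_p\to F_0$ as $\eta\to0$.
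\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}(ii)]
Let $K$ be a Cantor set as in Lemma~\ref{l:order}, and fix an integer $q>1/\eps$. Starting with $W_1=K$, choose for $i=1,\dots,q$ non-empty relatively clopen sets $C^i\subsetneq W_i$ and $W_{i+1}\subseteq W_i\setminus C^i$ with
\begin{equation}\label{e:top}
\diam W_{i+1}\leq\eps\dist(C^i,K\setminus C^i).
\end{equation}
Put $C^i_\emptyset=C^i$. Suppose that disjoint clopen sets $C^i_\sigma$ are defined for $i\leq q$ and $\sigma\in\prod_{\nu=1}^n\{1,\dots,l_\nu\}$. List them so that the upper indices do not decrease, and apply Lemma~\ref{l:order} with $k=q+n$. We obtain pieces $C^i_{\sigma j}\subseteq C^i_\sigma$, $1\leq j\leq l_{n+1}$, with
\begin{equation}\label{e:low}
\diam\bigcup_{j'}C^{i+1}_{\sigma j'}\leq\eps\dist(C^i_{\sigma j},K\setminus C^i_{\sigma j})\quad(i<q).
\end{equation}

For $\alpha\in\Sigma=\prod_{n\geq1}\{1,\dots,l_n\}$ let $z_i(\alpha)$ be the only point of $\bigcap_nC^i_{\alpha|n}$. Let $\mu$ be the average of the images of the uniform product measure of $\Sigma$ under $z_1,\dots,z_q$. In each partition used above, the distinguished pieces have measure $1/(pl)\leq(1+1/k)/N$, and the other pieces are null. By Lemma~\ref{l:gauge}(i), $\cH^h|_K=\mu$ for a concave gauge function $h$.

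For $x\in C^i$ with $i<q$, take the longest finite or infinite sequence such that $x\in C^i_\sigma$ for all its finite initial segments $\sigma$. If it is finite, continue it with $1$'s. Call the result $\alpha(x)$, and put $f(x)=z_{i+1}(\alpha(x))$. Let $f$ send the rest of $K$ to one point of $C^q$. Then $f(K)\supseteq z_i(\Sigma)$ for $i\geq2$, so $\cH^h(f(K))\geq1-1/q>1-\eps$.

It remains to check that $f$ is $\eps$-Lipschitz. Suppose $f(x)\neq f(y)$, and let $i<q$ be the least index such that $C^i$ contains $x$ or $y$. If it contains only one of them, then $f(x),f(y)\in W_{i+1}$ and \eqref{e:top} applies. Otherwise let $\sigma$ be the longest common initial segment of $\alpha(x)$ and $\alpha(y)$. By symmetry we may assume that the next term $j$ of $\alpha(x)$ is not $1$. Then $x\in C^i_{\sigma j}$ and $y\notin C^i_{\sigma j}$, while $f(x),f(y)\in\bigcup_{j'}C^{i+1}_{\sigma j'}$. So \eqref{e:low} applies.
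\end{proof}

\begin{remark}\label{r:omega}
In the Main Theorem $\omega$ must be fixed before $K$. A Cantor set has a self-homeomorphism without fixed points. This is an $\omega$-map for some $\omega$, and its proper image is the whole set. Thus (ii) cannot hold for all $\omega$ at once, and neither can (iii). Indeed, Theorem~\ref{t:sharp}(ii) gives a contraction $f\colon K\to K$ and a concave gauge function $h_1$ with $\cH^{h_1}(f(K))>0$. For any concave gauge function $h$ we can choose $\omega\geq h_1\circ h^{-1}$ near $0$, and then $\cH^{\omega\circ h}(f(K))>0$.
\end{remark}

\section{Generic images, graphs and continua}\label{s:euc}

Now $X=\R^d$, and $\lambda$ is Lebesgue measure. In the three cases of Theorem~\ref{t:euc}, let $T$ be $C(S,\R^d)$ or $C([0,1]^n,\R^{d-n})$ with the supremum metric, or the closed subspace of connected sets in $\cK(\R^d)$. Let $K_t$ be the image of $t$, the graph of $t$, or $t$ itself, respectively. The map $t\mapsto K_t$ is continuous. The next lemma contains everything that depends on the case.

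\begin{lemma}\label{l:geo}
The following hold in each of the cases (a)--(c).
\begin{enumerate}[(i)]
\item For a dense set of $t\in T$, the set $K_t$ can be covered by $O(\delta^{-n})$ open sets of diameter at most $\delta$ as $\delta\to0$. In particular $\lambda(K_t)=0$ for these $t$.
\item Let $V$ be a neighborhood of $t$, let $F\subseteq K_t$ be finite, and let $\eta>0$. For all sufficiently small $v_y>0$ $(y\in F)$ there are disjoint compact sets $C_y\subseteq B(y,\eta)$ with $\lambda(C_y)=v_y$ and $\lambda(\partial C_y)=0$ such that
$$L=K_t\cup\bigcup_{y\in F}C_y\in\cl\{K_{t'}:t'\in V\}.$$
\item If $n\geq1$, then for the generic $t$ there is a linear map $\pi\colon\R^d\to\R^n$ such that $\pi(K_t)$ has non-empty interior.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In case (a), take a finite cover of $S$ by small open sets $U_i$, with no point in more than $n+1$ of them. Choose $p_i\in U_i$ and a subordinate partition of unity $\beta_i$. Then $\sum_i\beta_i\,t(p_i)$ is close to $t$, and its image lies in finitely many simplices of dimension at most $n$. In case (b), Lipschitz functions are dense. In case (c), take a finite $\eps$-dense subset of $K_t$, and join its points by segments whenever their distance is at most $2\eps$. The result is a continuum close to $K_t$.

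(ii) Decrease $\eta$ so that the balls $B(y,\eta)$ are disjoint and $V$ contains the closed $2\eta$-ball around $t$. In cases (a) and (c), let $C_y$ be the closed ball of volume $v_y$ centered at $y$. In case (c) we then have $L\in V$. In case (b), write $y=(p,t(p))$, and take a closed cube $Q_y\subseteq[0,1]^n$ containing $p$ over which the graph stays in $B(y,\eta/2)$. Put
$$C_y=\{(x,w):x\in Q_y,\ |w-t(x)|\leq\tau_y\},$$
where $\tau_y\leq\eta/2$ is chosen so that $\lambda(C_y)=v_y$.

It remains to approximate $L$ in cases (a) and (b). Let $\Phi(x)=t(x)$ or $\Phi(x)=(x,t(x))$, respectively. Given $\eps>0$, choose a finite $\eps$-dense set $\{z_j\}$ in $\bigcup_yC_y$ and distinct points $p_j$ of the domain such that each segment $[\Phi(p_j),z_j]$ lies in the interior of some $C_y$. In case (a) this is possible as $S$ is perfect. In case (b) we take interior points $z_j=(p_j,w_j)$ with distinct $p_j$.

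Choose continuous $[0,1]$-valued functions $\beta_j$ with $\beta_j(p_j)=1$ and with disjoint supports. Make the supports so small that $\Phi(x)+\theta(z_j-\Phi(p_j))\in\bigcup_yC_y$ whenever $\beta_j(x)>0$ and $0\leq\theta\leq1$. Then $\Phi+\sum_j\beta_j\cdot(z_j-\Phi(p_j))$ corresponds to some $t'\in V$. The set $K_{t'}$ lies in $L$, and it contains $K_t\setminus\bigcup_yC_y$ and every $z_j$. So it is within $\eps$ of $L$.

(iii) Case (b) is clear, and so is (c), since the generic continuum is not a point. In case (a), let $\pi$ be the projection to the first $n$ coordinates, and let $t\in T$ and $\eps>0$. By the sum theorem for dimension, there is a closed $S_0\subseteq S$ of dimension $n$ with $\diam t(S_0)<\eps$. By \cite[Thm.~VI~2]{HW}, some continuous $\gamma\colon S_0\to\R^n$ has a stable value, that is, a value attained by all continuous maps close enough to $\gamma$. Considering translates, we see that all maps in a neighborhood of $\gamma$ have images with non-empty interior. By Tietze's theorem there is $t'$ within $O(\eps)$ of $t$ such that $\pi\circ t'-\eps\gamma$ is constant on $S_0$. The required property holds in a neighborhood of $t'$, hence on a dense open set.
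\end{proof}

\begin{definition}
For $k\geq2$ and $(A,B)\in\cR$ we define three sets of pairs $(K,\mu)\in\cZ$.
\begin{enumerate}[(1)]
\item The pair is in $\cO_1(k)$ if there are a continuous non-decreasing $u\colon[0,\infty)\to(0,\infty)$ with $u(0)<1/k$ and a finite open cover $\{U_i\}$ of $K$ with $\diam U_i<1/k$ such that $\sum_iu(\diam U_i)<1+1/k$, and $\mu(E)<u(\diam E)$ for all non-empty compact $E\subseteq K$.
\item It is in $\cO_2(k)$ if there are $0<r<1/k$ and $a>0$ such that $\mu(U(x,r))>a$ for all $x\in K$, and
$$\mu\big(\{x\in K:\mu(B(x,r))\geq(1+1/k)a\}\big)<1/k.$$
\item It is in $\cO_3(A,B,k)$ if there are $M\geq1$ and $0<\delta<1/k$ such that $K\cap A$ is covered by $M$ open sets of diameter at most $\delta$, and $M^m\mu(E)<1/k$ for all compact $E\subseteq K\cap B$ of diameter at most $k\omega(\delta)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:att}
The sets $\cO_1(k)$ and $\cO_2(k)$ are open and attainable. If \eqref{e:thr} holds, then so are the sets $\cO_3(A,B,k)$.
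\end{lemma}

\begin{proof}
Let $(K_i,\mu_i)\to(K,\mu)$ in $\cZ$. Any non-empty compact sets $E_i\subseteq K_i$ have a subsequence converging to a compact $E\subseteq K$. Along it $\diam E_i\to\diam E$ and $\limsup\mu_i(E_i)\leq\mu(E)$. Moreover, if $x_i\to x$, then
$$\mu(U(x,r))\leq\liminf\mu_i(U(x_i,r)),\qquad\limsup\mu_i(B(x_i,r))\leq\mu(B(x,r)).$$
Fix the witnesses in one of the three definitions. By these facts, if an inequality on the measure fails for infinitely many $(K_i,\mu_i)$, then it fails for $(K,\mu)$. The covering conditions are open as well. So the three sets are open.

Let $V,W$ be as in Definition~\ref{d:att}. Choose $t\in V$ as in Lemma~\ref{l:geo}(i), and a measure $\nu\in W$ with finite support $F\subseteq K_t$. Apply Lemma~\ref{l:geo}(ii) with $v_y=v\,\nu(\{y\})$, where first $\eta$ and then $v$ are chosen small. Put
$$C=\bigcup_{y\in F}C_y,\qquad L=K_t\cup C,\qquad\mu=\lambda|_C/v.$$
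For small $\eta$ we have $\mu\in W$.

\emph{The set $\cO_1(k)$.} Let $u_0(r)=\lambda(B(0,r/2))/v$. By the isodiametric inequality, $\mu(E)\leq u_0(\diam E)$ for all compact $E$. Also $\cH^{u_0}(L)=\lambda(L)/v=1$. So $L$ has a finite open cover with $\diam U_i<1/k$ and $\sum_iu_0(\diam U_i)<1+1/k$. Adding a small positive constant to $u_0$ shows that $(L,\mu)\in\cO_1(k)$.

\emph{The set $\cO_2(k)$.} The compact set $Z=K_t\cup\partial C$ is Lebesgue null. For $r>0$ put $b=\lambda(B(0,r))/v$, and let $G$ be a maximal subset of $L\cap B(Z,r)$ whose points are at least $r$ apart. Obtain $\mu_r$ from $\mu$ by adding an atom of mass $b$ at each point of $G$. Comparing volumes gives $b\,\#G\leq2^d\lambda(B(Z,2r))/v$. Hence $\mu_r\to\mu$ in total variation and $\mu_r(B(Z,2r))\to0$ as $r\to0$.

Let $x\in L$. If $x\in B(Z,r)$, then $U(x,r)$ meets $G$, and otherwise $B(x,r)\subseteq C$. In both cases $\mu_r(U(x,r))\geq b$. If $x\notin B(Z,2r)$, then $\mu_r(B(x,r))=b$. So for small $r$ the measure $\mu'=\mu_r/\mu_r(L)$ lies in $W$, and $(L,\mu')\in\cO_2(k)$ with $a$ slightly less than $b/\mu_r(L)$.

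\emph{The set $\cO_3(A,B,k)$.} This time apply Lemma~\ref{l:geo}(ii) only to $F\cap B$, with a small $\eta<\dist(A,B)$. Let $C=\bigcup_{y\in F\cap B}C_y$, $L=K_t\cup C$ and $\mu=\lambda|_C/v+\nu|_{F\setminus B}\in W$. Then $L\cap A\subseteq K_t$ is covered by $M=O(\delta^{-n})$ open sets of diameter at most $\delta$. A compact set $E\subseteq B$ of diameter at most $k\omega(\delta)$ has $\mu(E)\leq\lambda(E)/v=O(\omega(\delta)^d)$. Thus $M^m\mu(E)=O(\delta^{-mn}\omega(\delta)^d)$ uniformly in $E$. By \eqref{e:thr} this is less than $1/k$ for a suitable $\delta<1/k$.
\end{proof}

For the last assertion of Theorem~\ref{t:euc} we use the following result. For $p=1$ it is the classical Peano--Hilbert curve. For $p\geq2$ it was proved by Badger and Palmer \cite{BP} and independently by Shchepin \cite{Sh}, following a lattice version due to Stong \cite{St}.

\begin{theorem}\label{t:fill}
For all integers $1\leq p<d$ there is a $(p/d)$-H\"older map of $[0,1]^p$ onto $[0,1]^d$.
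\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:euc}]
By Lemmas~\ref{l:KU} and~\ref{l:att} we may assume that $(K,\mu)$ lies in $\cO_1(k)\cap\cO_2(k)$ for all $k\geq2$, with witnesses $u_k$, $r_k$, $a_k$. Let
$$h(r)=\min\Big\{1,\ \inf_k\big(u_k(r)+\max\{kr-1,0\}\big)\Big\}.$$
On $[r_0,\infty)$ only the indices $k\leq2/r_0$ matter, so $h$ is continuous on $(0,\infty)$. It is upper semicontinuous and $h(0)=0$, so it is continuous at $0$ too. We have $\mu(E)\leq h(\diam E)$ for all non-empty compact $E\subseteq K$, and $\cH^h_{1/k}(K)\leq1+1/k$. By Lemma~\ref{l:H}, $\cH^h|_K=\mu$.

In particular $\mu$ is non-atomic, so Lemma~\ref{l:P} provides $g$. The sets
$$G_k=\{x\in K:\mu(B(x,r_k))<(1+1/k)a_k\}$$
satisfy $\mu(G_k)\to1$, so almost every point lies in infinitely many of them. Let $E\subseteq K$ and $j\geq2$. By the Vitali covering theorem for Radon measures \cite[Thm.~2.8]{Ma}, $\mu$-almost all of $E$ is covered by disjoint balls $B(x,r_k)$ with $k\geq j$ and $x\in E\cap G_k$. As $g(2r_k)\geq a_k$, we get $\cP^g_{1/j}(E)\geq\mu(E)/(1+1/j)$. Hence $\cP^g_0(E)\geq\mu(E)$, and $\cP^g|_K=\mu$.

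If \eqref{e:thr} holds, we may also assume that $(K,\mu)$ lies in every $\cO_3(A,B,k)$. Then each set $E$ from Lemma~\ref{l:dec} has $\mu(E)<1/k$ for all large $k$. So $\mu(\pim f)=0$.

Finally, suppose that \eqref{e:thr} fails. Then $n\geq1$. Put $\alpha=\min\{1,mn/d\}$. Using the concavity of $\omega$ when $mn>d$, we have $r^\alpha=O(\omega(r))$ as $r\to0$, so $\alpha$-H\"older maps are $\omega$-maps. There is an $\alpha$-H\"older map of $[0,1]^{mn}$ onto $[0,1]^d$, namely a projection if $mn\geq d$, and the map of Theorem~\ref{t:fill} otherwise.

By Lemma~\ref{l:geo}(iii), $\pi(K)$ contains disjoint closed $n$-cubes $Q_1,Q_2$. Let $A_i=K\cap\pi^{-1}(Q_i)$. Since $A_i^m$ maps linearly onto $Q_i^m$, there is an $\alpha$-H\"older map $f_i\colon A_i^m\to\R^d$ whose image contains $K$. Define $f=f_i$ on $f_i^{-1}(K\setminus A_i)$ for $i=1,2$. As $A_1$ and $A_2$ are disjoint and compact, $f$ is an $\omega$-map, and $\pim f=(K\setminus A_1)\cup(K\setminus A_2)=K$.
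\end{proof}

\begin{remark}
Condition \eqref{e:thr} holds for $\omega(r)=r$ and $m=1$. So by Lemma~\ref{l:weak}, the conclusion of Theorem~\ref{t:BM} holds in all three cases.

In case (a), exact gauge functions exist for every uncountable compact $S$ of dimension less than $d$. Indeed, let $S^*$ be the perfect kernel of $S$. The restriction map $C(S,\R^d)\to C(S^*,\R^d)$ is continuous and open, so it pulls co-meager sets back to co-meager sets, and $\varphi(S)\setminus\varphi(S^*)$ is countable.
\end{remark}

\end{document}
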